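# Predictive quasiparticle projection method for dynamically unstable Bose–Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quasiparticle projection method of Izquierdo *et al.* [arXiv:2512.13847] analyzes a known solution of the Gross–Pitaevskii equation. We extend it to a method that predicts the solution, with proven error bounds. For any stationary state in a periodic box or a harmonic trap, the Bogoliubov amplitudes form a complete set of canonical variables, even when the Bogoliubov operator is not diagonalizable. We construct a finite system of amplitude equations that conserves energy and particle number and has exactly the unstable modes of the full problem. In the absence of collapse, it follows the condensate through the macroscopic stage of the instability. Its error bound is independent of the seed amplitude, although the waiting time diverges as the seed vanishes. We also give an explicit series for the amplitudes that converges geometrically, with the same uniformity, beyond the point where ordinary perturbation theory diverges. As a proof of concept, we determine when the slowest unstable mode of an attractive condensate on a ring leaves the linear regime.

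## I. Introduction

Bogoliubov theory describes a Bose–Einstein condensate near a stationary solution of the Gross–Pitaevskii (GP) equation in terms of independent modes [1,2]. When some frequencies are complex, a seed of size $\epsilon$ grows at a rate $\lambda$ and becomes macroscopic after a time of order $\lambda^{-1}\ln(1/\epsilon)$. The linear theory fixes this time scale, but not the state that emerges.

For a real spectrum, Morgan *et al.* [3] showed that the modes remain useful at finite amplitude and derived nonlinear equations for their coefficients. Complex modes have zero Bogoliubov norm and need a different treatment [4–6]. Izquierdo *et al.* [7] recently carried the projection over to complex spectra by means of left eigenvectors. They assume a diagonalizable operator and leave the canonical equations for the amplitudes as an open problem. They also point out that their method is not predictive, because the GP solution must be supplied.

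Amplitude equations alone do not give a controlled prediction. They have to be truncated or expanded, and the usual error bounds grow as $e^{Ct}$. At the time of interest this factor is a negative power of $\epsilon$.

Existing results address parts of this difficulty. Rigorous instability theory follows the solution until it reaches a small fixed amplitude [8–10], and power series describe unstable manifolds locally [11]. Near hyperbolic equilibria, discretizations are accurate uniformly in time if the initial data are adjusted [12,13], but a condensate has infinitely many oscillating modes and is not hyperbolic. Explicit formulas for the macroscopic stage exist in the integrable one-dimensional case [14,15]. Among recent works, Wills *et al.* [16] derived number-conserving equations in a Bogoliubov basis for spinor condensates and tested them numerically. Das *et al.* [17] bounded amplitude expansions uniformly in time for strictly stable finite systems, and Zhu *et al.* [18] continued related expansions by conformal mapping.

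Here we obtain predictions that cover any prescribed part of the macroscopic stage, with error bounds independent of $\epsilon$. We assume no integrability, diagonalizability, or nonresonance. The basis we use (Theorem 1) is an application of classical indefinite-metric theory [19,20] and of the normal forms of quadratic Hamiltonians [6,21]. The new results are the number-conserving truncation and the uniform bounds of Theorems 2–4.

Two facts make the uniformity possible. First, nonlinear terms carry at least two powers of the growing amplitude, so their accumulated effect is dominated by the last part of the waiting time. Second, the truncation can be arranged so that its errors fall entirely on stable modes, where the linear evolution does not amplify them.

Section II introduces the basis and the canonical equations, and Sec. III their truncation. Section IV contains the error bounds. We treat an attractive condensate in Sec. V and conclude in Sec. VI. Three Appendices prove the supporting statements.

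## II. Gross–Pitaevskii equation and Bogoliubov modes

With $\hbar=m=1$, the GP equation in $D\le3$ dimensions reads

$$i\partial_t\phi=\left(-\tfrac12\nabla^2+V+g|\phi|^2\right)\phi. \tag{1}$$

We write $V=V_0+V_1$, where $V_1$ is real and bounded together with all its derivatives. Either the system is in a periodic box and $V_0=0$, or it occupies all space and $V_0$ is a positive-definite quadratic form.

Let $H_0=1-\frac12\nabla^2+V_0$ and $\|f\|_s=\|H_0^{s/2}f\|_{L^2}$. These are the Sobolev norms, supplemented in the trap by the weight $|\mathbf r|^s$. We set $s_0=1$ for $D=1$ and $s_0=2$ otherwise, and abbreviate $\|\cdot\|=\|\cdot\|_{s_0}$. This norm controls the maximum of a function. For integers $s\ge s_0$, the standard product inequality is

$$\|f f'\|_s\le C\left(\|f\|\,\|f'\|_s+\|f\|_s\|f'\|\right). \tag{2}$$

Let $\phi_0\neq0$ be any stationary state with $\|\phi_0\|<\infty$ and chemical potential $\mu$. It may carry currents or vortices. By Eq. (2) and the stationary equation, all its norms are finite. Writing $\phi=e^{-i\mu t}(\phi_0+\delta\phi)$ and $\Psi=(\psi_1,\psi_2)^\top=(\delta\phi,\delta\phi^*)^\top$, we obtain the exact equation

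$$i\partial_t\Psi=\mathcal L\Psi+\mathcal N(\Psi),\qquad\Psi(0)=\eta, \tag{3}$$

where $\eta$ is the seed and

$$\mathcal L=\begin{pmatrix}H_{\rm GP}+g|\phi_0|^2&g\phi_0^2\\-g\phi_0^{*2}&-H_{\rm GP}-g|\phi_0|^2\end{pmatrix},\qquad
\mathcal N=g\begin{pmatrix}\phi_0^*\psi_1^2+2\phi_0\psi_1\psi_2+\psi_1^2\psi_2\\-\phi_0\psi_2^2-2\phi_0^*\psi_1\psi_2-\psi_1\psi_2^2\end{pmatrix},$$

with $H_{\rm GP}=-\frac12\nabla^2+V+g|\phi_0|^2-\mu$. We denote by $X^s$ the space of pairs with finite norm $\|\cdot\|_s$. We allow $\psi_1$ and $\psi_2$ to be independent, so that $\mathcal N$ is a polynomial. Physical states are the fixed points of $J\Psi=(\psi_2^*,\psi_1^*)^\top$. Equation (2) gives

$$\begin{aligned}
\|\mathcal N(\Psi)\|_s&\le C(1+\|\Psi\|)\,\|\Psi\|\,\|\Psi\|_s,\\
\|\mathcal N(\Psi)-\mathcal N(\Xi)\|&\le C(1+\|\Psi\|+\|\Xi\|)(\|\Psi\|+\|\Xi\|)\,\|\Psi-\Xi\|.
\end{aligned} \tag{4}$$

Consequently, a solution is unique, keeps the regularity of its seed, and exists as long as $\|\Psi\|$ stays bounded.

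### A. Spectral properties of $\mathcal L$

We use the Bogoliubov product, the symplectic form, and the energy form,

$$[\Psi,\Xi]=\langle\Psi|\sigma_z|\Xi\rangle,\qquad\Omega(\Psi,\Xi)=[J\Psi,\Xi]=\int(\psi_2\xi_1-\psi_1\xi_2),\qquad\mathcal E(\Psi,\Xi)=[\Psi,\mathcal L\Xi].$$

The operator $\mathcal L$ is symmetric for $[\cdot,\cdot]$ and anticommutes with $J$. It has the form $\sigma_zH_0+\mathcal V$, with $\mathcal V$ bounded on every $X^s$. Below, $\asymp$ means that the ratio of the two sides lies between two positive constants.

**Theorem 1.** *There are pairs $(R_j,S_j)$ of generalized eigenvectors of $\mathcal L$, with eigenvalues $\pm\omega_j$ and ${\rm Im}\,\omega_j\ge0$, and an integer $j_0$, with the following properties.*

1. *$\Omega(S_j,R_k)=\delta_{jk}$ and $\Omega(R_j,R_k)=\Omega(S_j,S_k)=0$.*
2. *For $j>j_0$, one has $\mathcal LR_j=\omega_jR_j$, $\omega_j>0$, and $S_j=JR_j$.*
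3. *The span $F$ of the first $j_0$ pairs is invariant under $\mathcal L$ and $J$. On its $[\cdot,\cdot]$-orthogonal complement $Y$, one has $\mathcal E(\Psi,\Psi)\asymp\|\Psi\|_1^2$.*
4. *For every integer $s\ge0$ and every $\Psi\in X^s$,*

$$\Psi=\sum_j(c_jR_j+d_jS_j),\qquad c_j=\Omega(S_j,\Psi),\qquad d_j=-\Omega(R_j,\Psi), \tag{5}$$

$$\|\Psi\|_s^2\asymp\sum_j(1+|\omega_j|)^s\left(|c_j|^2+|d_j|^2\right). \tag{6}$$

The proof is in Appendix A. The finite sector $F$ contains all complex modes, all Jordan chains, and the zero mode $(\phi_0,-\phi_0^*)^\top$. For physical states and $j>j_0$, one has $d_j=c_j^*$, as in ordinary Bogoliubov theory.

Equation (6) bounds the reconstruction error. Discarding the modes with $|\omega_j|>\Lambda$ changes the wave function by at most $C\Lambda^{-1/2}\|\Psi\|_1$ in $L^2$. When $g>0$ or $D=1$, conservation of energy and particle number makes this bound uniform in time.

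Let $\lambda=\max_j{\rm Im}\,\omega_j$ and $U(t)=e^{-i\mathcal Lt}$. Outside $F$, the propagator only changes the phases of the amplitudes. Hence, for $t\ge0$ and any $\lambda'>\lambda$,

$$\|U(t)\Psi\|_s\le Ce^{\lambda't}\|\Psi\|_s,\qquad\|U(t)\Psi\|_s\le C\|\Psi\|_s\quad\text{if }\Psi\in Y. \tag{7}$$

### B. Canonical equations

Consider the polynomial

$$\mathcal H=\tfrac12\Omega(\Psi,\mathcal L\Psi)+g\int\left(\phi_0^*\psi_1^2\psi_2+\phi_0\psi_1\psi_2^2+\tfrac12\psi_1^2\psi_2^2\right).$$

For physical states it equals $E-\mu N$ up to a constant, where $E$ is the energy and $N$ the particle number. Its derivative in the direction $\Xi$ is $\Omega(\Xi,\mathcal L\Psi+\mathcal N(\Psi))$. Choosing $\Xi=S_j$ and $\Xi=R_j$ shows that Eq. (3) is equivalent to

$$i\dot c_j=\frac{\partial\mathcal H}{\partial d_j},\qquad i\dot d_j=-\frac{\partial\mathcal H}{\partial c_j}. \tag{8}$$

These are the canonical equations asked for in Ref. [7]. Each growing amplitude is conjugate to a decaying one. Outside the zero-frequency block, the quadratic part of $\mathcal H$ is $\sum_j\omega_jc_jd_j$, plus a term $c_{j+1}d_j$ for each link $\mathcal LR_{j+1}=\omega_jR_{j+1}+R_j$ of a Jordan chain. The cubic and quartic coefficients are overlap integrals of the modes.

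## III. Finite systems of amplitudes

We call a family of finite-rank projections $\Pi$, labeled by a large cutoff $\Lambda$, *admissible* if it has two properties.

(T1) $\Pi$ is symmetric for $[\cdot,\cdot]$, commutes with $J$, and its range contains $F$.

(T2) On each $X^s$, $s\ge1$, the operators $\Pi$ and $(1-\Pi)\mathcal L\Pi$ are bounded uniformly in $\Lambda$. For $s>s_0$, one has $\|(1-\Pi)\Psi\|\le C\Lambda^{-(s-s_0)/2}\|\Psi\|_s$.

Restricting $\mathcal H$ to the range of $\Pi$ gives the finite canonical system

$$i\partial_t\Psi_\Lambda=\Pi\mathcal L\Psi_\Lambda+\Pi\mathcal N(\Psi_\Lambda),\qquad\Psi_\Lambda(0)=\Pi\eta. \tag{9}$$

Appendix B shows that its linearization has exactly the complex eigenvalues and Jordan chains of $\mathcal L$, and obeys Eq. (7) uniformly in $\Lambda$. In particular, the truncation creates no spurious linear instability.

*Truncation in frequency.* One may set $c_j=d_j=0$ in $\mathcal H$ for $|\omega_j|>\Lambda$. This is admissible by Eq. (6), since $\Pi$ then commutes with $\mathcal L$. It conserves $E-\mu N$, but in general not $N$.

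*Number-conserving truncation.* Let $\mathcal F$ be the complex span of the upper components of the vectors in $F$. Let $Q_\Lambda$ project on the eigenfunctions of $H_0$ with eigenvalue at most $\Lambda$. Define

$$\mathcal M_\Lambda=\mathcal F\oplus\left({\rm ran}\,Q_\Lambda\cap\mathcal F^\perp\right), \tag{10}$$

let $\pi$ be the $L^2$-orthogonal projection on $\mathcal M_\Lambda$, and set $\Pi\Psi=(\pi\psi_1,(\pi\psi_2^*)^*)^\top$. This family is also admissible (Appendix B). Since $\phi_0\in\mathcal F$, Eq. (9) becomes

$$i\partial_t\phi_\Lambda=\pi\left(-\tfrac12\nabla^2+V+g|\phi_\Lambda|^2\right)\phi_\Lambda,\qquad\phi_\Lambda\in\mathcal M_\Lambda. \tag{11}$$

It conserves both $E$ and $N$, so its solutions exist for all times. The space $\mathcal M_\Lambda$ has the same dimension as the usual plane-wave or oscillator space: $O(\Lambda^{D/2})$ in the box and $O(\Lambda^D)$ in the trap. Only a fixed number of basis functions have been exchanged for Bogoliubov functions.

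## IV. Prediction through the nonlinear stage

### A. General estimates

From now on $\lambda>0$. We fix $\gamma\in(\lambda/2,\lambda)$ and an integer $s>s_0$, and put

$$\lambda'=\gamma+\lambda/2,\qquad\nu=2\gamma-\lambda'>0,\qquad p=(s-s_0)/2.$$

For functions on $[0,T]$ we define

$$|f|_{T,s}=\sup_{0\le t\le T}e^{\gamma(T-t)}\|f(t)\|_s,\qquad|f|_T=|f|_{T,s_0}.$$

The progress of the instability is measured by the *linear amplitude*

$$a(T)=|U(\cdot)\eta|_{T,s}, \tag{12}$$

which is known from the linear problem and increases with $T$.

Call a seed $\eta=\epsilon\eta_0$ *generic* if $\eta_0\in X^s$ has a component with growth rate $\lambda$. Then

$$a(T)\asymp\|U(T)\eta\|\asymp\epsilon(1+T)^\ell e^{\lambda T},$$

where $\ell=0$ unless a fastest mode belongs to a Jordan chain. The macroscopic stage begins at the time $T_\epsilon$ at which the last expression equals one. For any fixed $\Theta$, the amplitude $a(T_\epsilon+\Theta)$ is bounded independently of $\epsilon$. A condition $a(T)\le A$ with $A$ large therefore covers the whole waiting time and any prescribed interval after it.

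We say that a solution is *bounded by $B$* if it exists on $[0,T]$ and $\|\Psi(t)\|\le B$ there. Throughout, $A,B\ge1$. The constants $C$ and $K$ may increase from line to line. They depend on the stationary problem, the truncation family, $\gamma$, $s$, and $B$, and **never on $\eta$, $T$, $\Lambda$, or $A$**.

Two estimates, proved in Appendix C, underlie all the results. They also hold for Eq. (9), with its own propagator and nonlinearity.

**Lemma 1.** *(i) There is $r>0$ such that, if $|U\eta|_T\le r$, the solution exists on $[0,T]$, is holomorphic in $\eta$, and satisfies $|\Psi-U\eta|_T\le C|U\eta|_T^2$ and $|\Psi|_T\le2|U\eta|_T$.*

*(ii) If $a(T)\le A$ and $\Psi$ is bounded by $B$, then $|\Psi|_T\le CA$ and $|\Psi|_{T,s}\le CA^K$.*

**Lemma 2.** *Let $\Xi$ be continuous on $[0,T]$, with $\|\Xi(t)\|\le B$ and $|\Xi|_T\le CA$. Define its defect by*

$$\Delta(t)=\Xi(t)-U(t)\eta+i\int_0^tU(t-t')\mathcal N(\Xi(t'))\,dt'.$$

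*If $CA^K|\Delta|_T\le1/2$, the solution with seed $\eta$ exists on $[0,T]$, and $|\Psi-\Xi|_T\le CA^K|\Delta|_T$.*

The bound $B$ excludes collapse. For $D=1$ it is automatic, for either sign of $g$ and all physical seeds with $\|\eta\|\le1$. This follows from conservation of $E$ and $N$ and the inequality $\int|\phi|^4\le C\|\phi\|_0^3\|\phi\|_1$. In any dimension, by Lemma 1(i), only the last $\gamma^{-1}\ln(A/r)$ units of time are in question. For $D=2$ and $g>0$, the Brezis–Gallouët estimate [22] then supplies a bound $B$ depending only on $A$. In the other cases $B$ is a hypothesis, which the next theorem allows one to check on the finite system.

### B. Accuracy of the finite system

**Theorem 2.** *Let $\Pi$ be admissible, $a(T)\le A$, and $\Lambda^p\ge CA^K$. If either $\Psi$ or $\Psi_\Lambda$ is bounded by $B$, both exist on $[0,T]$, and*

$$\|\Psi(t)-\Psi_\Lambda(t)\|\le CA^K\Lambda^{-p}\,e^{-\gamma(T-t)},\qquad0\le t\le T. \tag{13}$$

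*Proof.* Suppose first that $\Psi_\Lambda$ is bounded by $B$. Its linear amplitude is at most $CA$ (Appendix B). Lemma 1(ii) then gives $|\Psi_\Lambda|_T\le CA$ and $|\Psi_\Lambda|_{T,s}\le CA^K$. Its defect in the full equation is

$$\Delta(t)=-U(t)(1-\Pi)\eta+i\int_0^tU(t-t')(1-\Pi)\left[\mathcal L\Psi_\Lambda+\mathcal N(\Psi_\Lambda)\right]dt'.$$

By (T1), the range of $1-\Pi$ lies in $Y$, where $U$ is bounded. Using (T2), Eq. (4), and $\|\eta\|_s\le Ae^{-\gamma T}$, we find

$$\|\Delta(t)\|\le C\Lambda^{-p}\Big(\|\eta\|_s+\int_0^t\|\Psi_\Lambda\|_s\,dt'\Big)\le CA^K\Lambda^{-p}e^{-\gamma(T-t)}.$$

Lemma 2 yields Eq. (13).

Suppose instead that $\Psi$ is bounded by $B$. Initially $\|\Psi_\Lambda\|\le B+1/2$. On any interval $[0,T']\subset[0,T]$ where $\|\Psi_\Lambda\|\le B+1$, the first part applies, because $a(T')\le A$. It improves the bound to $B+1/2$. By continuity, $\Psi_\Lambda$ is bounded by $B+1$ on all of $[0,T]$, and the first part applies again. ∎

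The number of modes needed for a given accuracy up to $T_\epsilon+\Theta$ is thus independent of $\epsilon$. For smooth seeds $s$ is arbitrary, so the error decreases faster than any power of that number.

*Why the growth rate must be exact.* Take a generic seed and $T=T_\epsilon-\Theta$, with $\Theta$ large and fixed. Lemma 1(i) shows that $\|\Psi(T)\|$ stays above a positive constant as $\epsilon\to0$. Consider any finite polynomial model whose stationary point has a largest growth rate below $\lambda$, however slightly. Choose a positive $\tilde\gamma$ between the two rates. The proof of Lemma 1(i), with $\gamma$ and $\lambda'$ both replaced by $\tilde\gamma$, shows that an initial deviation $O(\epsilon)$ is still $O(\epsilon e^{\tilde\gamma T})$ at time $T$. This tends to zero, so the model misses the instability at that time altogether.

### C. Explicit series for the amplitudes

Replace $\eta$ by $\tau\eta$ and expand the solution in $\tau$. The coefficients are $\Psi^{(1)}=U\eta$ and

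$$\Psi^{(m)}(t)=-i\int_0^tU(t-t')\Big[\mathcal N\Big(\sum_{k<m}\tau^k\Psi^{(k)}(t')\Big)\Big]_m\,dt', \tag{14}$$

where $[\cdot]_m$ extracts the coefficient of $\tau^m$. The plain sum of these terms can diverge in the macroscopic stage, as Sec. V C illustrates. We therefore use Stirling-number weights of Karamata's type [23]. For $\kappa>0$, set

$$z=1-e^{-1/\kappa},\qquad q=\frac{z}{1-e^{-1-1/\kappa}}<1,\qquad w_{nm}=\kappa^m m!\sum_{k=m}^n{k\brack m}\frac{z^k}{k!}, \tag{15}$$

where ${k\brack m}$ are the unsigned Stirling numbers of the first kind. Each weight increases to one as $n\to\infty$.

**Theorem 3.** *Let $a(T)\le A$, and let the solutions with seeds $\tau\eta$, $0\le\tau\le1$, be bounded by $B$. If $0<\kappa\le1/(CA^K)$, then for all $n$ and all $t\le T$,*

$$\Big\|\Psi(t)-\sum_{m=1}^nw_{nm}\Psi^{(m)}(t)\Big\|\le(B+1)\frac{q^{n+1}}{1-q}. \tag{16}$$

*The same holds for Eq. (9).*

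*Proof.* Let $\tau$ be complex and within a distance $2\kappa$ of some $\tau_0\in[0,1]$. The solution with seed $\tau_0\eta$ approximates the one with seed $\tau\eta$. Its defect is $(\tau_0-\tau)U\eta$, of size at most $2\kappa A$. By Lemmas 1(ii) and 2, the solution $\Psi(t;\tau)$ exists and has norm at most $B+1$. It is holomorphic in $\tau$, because the flow is a finite composition of local solution maps, each a uniform limit of polynomial Picard iterates.

Now put $\tau=-\kappa\ln(1-\zeta)$, with $|\zeta|\le\varrho=1-e^{-1-1/\kappa}$. Then

$$-\kappa\ln2\le{\rm Re}\,\tau\le1+\kappa,\qquad|{\rm Im}\,\tau|\le\pi\kappa/2,$$

so $\tau$ is at a distance less than $2\kappa$ from $[0,1]$. By Cauchy's estimate, the coefficient of $\zeta^k$ in $\Psi(t;\tau(\zeta))$ has norm at most $(B+1)\varrho^{-k}$. The physical value $\tau=1$ corresponds to $\zeta=z=q\varrho$. The terms with $k>n$ therefore sum to at most the right-hand side of Eq. (16). Finally, the identity

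$$[-\ln(1-\zeta)]^m=m!\sum_{k\ge m}{k\brack m}\frac{\zeta^k}{k!}$$

shows that the terms with $k\le n$ give the weighted sum. ∎

For the finite system, each integral in Eq. (14) is elementary. Its result is a finite sum of polynomials in $t$ times exponentials, whose frequencies are sums of eigenvalues of the linearized system. Theorems 2 and 3 together thus give a finite formula for every amplitude. The error is $O(\Lambda^{-p}+q^n)$ at fixed $A$ and $B$, uniformly in the seed.

### D. Weak seeds

As $\epsilon\to0$, only finitely many properties of the seed survive. Choose $\gamma$ different from every growth rate. Let $P_+$ project on the modes with growth rate above $\gamma$, and let $Z=P_+U(T)\eta$ collect their linearly extrapolated amplitudes.

For $t\le0$, define $W^{(1)}(t)=U(t)Z$. Define $W^{(m)}(t)$ by the recursion (14) with lower limit $-\infty$. The integrals converge because $2\gamma>\lambda'$. Each $W_m(Z)=W^{(m)}(0)$ is a homogeneous polynomial that depends only on the stationary problem.

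If these fast modes have no Jordan chains, write $Z=\sum_jZ_jR_j$ and use multi-indices $\alpha$. Then $W_m=\sum_{|\alpha|=m}W_\alpha Z^\alpha$, and for $|\alpha|\ge2$,

$$(\alpha\cdot\omega-\mathcal L)W_\alpha=\Big[\mathcal N\Big(\sum_\beta W_\beta Z^\beta\Big)\Big]_\alpha. \tag{17}$$

This is the familiar recursion for a strong unstable manifold [11]. It has no small denominators, since ${\rm Im}(\alpha\cdot\omega)>2\gamma>\lambda$.

**Theorem 4.** *Under the hypotheses of Theorem 3, let $\delta=e^{\gamma T}\|\eta\|+e^{-\nu T}$ satisfy $CA^K\delta\le1$. Then*

$$\Big\|\Psi(T)-\sum_{m=1}^nw_{nm}W_m(Z)\Big\|\le CA^K\delta+(B+1)\frac{q^{n+1}}{1-q}. \tag{18}$$

*Proof.* Consider the equation

$$W(t)=\tau U(t)Z-i\int_{-\infty}^tU(t-t')\mathcal N(W(t'))\,dt'. \tag{19}$$

We have $\|U(t)Z\|\le CAe^{\gamma t}$ for $t\le0$, and $Ae^{-\gamma T}\le A\delta$ is small. The contraction in Lemma 1(i) therefore solves Eq. (19) for $t\le-T$ and $|\tau|\le2$. The solution is holomorphic in $\tau$, and

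$$W(-T)=\tau P_+\eta+O(A^2e^{-2\gamma T}).$$

Use this value as a seed for Eq. (3). By Eq. (7) and $\|U(t)(1-P_+)\eta\|\le Ce^{\gamma t}\|\eta\|$,

$$\big|U(\cdot)[W(-T)-\tau\eta]\big|_T\le C\left(e^{\gamma T}\|\eta\|+A^2e^{-\nu T}\right)\le CA^2\delta.$$

As in Theorem 3, Lemma 2 continues $W$ up to $t=0$ for all $\tau$ within $2\kappa$ of $[0,1]$, with norm at most $B+1$. For $\tau=1$ it also gives $\|W(0)-\Psi(T)\|\le CA^K\delta$. The continuation still solves Eq. (19), so the Taylor coefficients of $W(0)$ in $\tau$ are the $W_m(Z)$. The resummation in Theorem 3 completes the proof. ∎

For a generic seed and $T=T_\epsilon+\Theta$, the quantity $\delta$ is bounded by a positive power of $\epsilon$. In the weak-seed limit, the macroscopic state is therefore an explicit function of the fast linear amplitudes alone.

## V. Proof of concept: Attractive condensate on a ring

We return to the example of Ref. [7], a uniform condensate at rest on a ring of length $L$ with $g<0$. Here the hypothesis on $B$ is automatic. Put $G=|g|N/L$ and $\phi=\sqrt{N/L}\,e^{iGt}(1+f+ih)$, with $f$ and $h$ real. Up to cubic terms,

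$$\partial_tf=-\tfrac12\partial_x^2h-2Gfh,\qquad\partial_th=\tfrac12\partial_x^2f+2Gf+G(3f^2+h^2). \tag{20}$$

### A. Bogoliubov spectrum

The allowed wave vectors are $k_n=2\pi n/L$. For $0<|k|<k^*=2\sqrt G$, define $\theta_k\in(0,\pi/2)$ by $\cos\theta_k=|k|/k^*$. The growing mode has rate $\lambda_k=G\sin2\theta_k$ and Fourier components $(f_k,h_k)\propto(\cos\theta_k,\sin\theta_k)$. Up to normalization, its amplitude is

$$c_k=\frac{f_k}{2\cos\theta_k}+\frac{h_k}{2\sin\theta_k}=c_{-k}^*.$$

At $|k|=k^*$ the linear equations are $\dot f_k=2Gh_k$ and $\dot h_k=0$, which form a Jordan block. For $L=20$ and $gN=-5\pi^2/4$, this happens at $n=5$, while $n=1,\dots,4$ are unstable. No expansion in eigenvectors exists there, even with the condensate mode treated separately. Theorems 1–4 apply unchanged.

### B. Departure from the linear regime

By Eq. (20), products of growing modes enter the amplitude equations as

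$$\dot c_k=\lambda_kc_k+\sum_{k'+k''=k}\Gamma_{k'k''}\,c_{k'}c_{k''}+\dots,$$

$$\Gamma_{k'k''}=\frac G2\left[\frac{3\cos\theta_{k'}\cos\theta_{k''}+\sin\theta_{k'}\sin\theta_{k''}}{\sin\theta_k}-\frac{\sin(\theta_{k'}+\theta_{k''})}{\cos\theta_k}\right].$$

Take $L=20$ and $gN=-10$, as in Ref. [7], and label the modes by $n$. Then $\cos\theta_n=\pi|n|/(10\sqrt2)$, and

$$(\lambda_1,\lambda_2,\lambda_3,\lambda_4)\approx(0.2166,\ 0.3980,\ 0.4969,\ 0.4076).$$

The fastest pair that feeds $n=1$ is $(4,-3)$, with $\Gamma_{4,-3}\approx-0.55$. The next fastest is $(3,-2)$. By Lemma 1(i) and Cauchy's estimate, the terms of order three and higher sum to $O(\epsilon^3e^{3\lambda_3t})$ while $\epsilon e^{\lambda_3t}$ is small. Equation (14) thus gives

$$c_1(t)=c_1(0)e^{\lambda_1t}+\frac{2\Gamma_{4,-3}\,c_4(0)c_3^*(0)}{\lambda_3+\lambda_4-\lambda_1}\,e^{(\lambda_3+\lambda_4)t}+O\!\left(\epsilon^2e^{(\lambda_2+\lambda_3)t}+\epsilon^3e^{3\lambda_3t}\right). \tag{21}$$

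If $c_1(0)$, $c_3(0)$, and $c_4(0)$ are nonzero, the first two terms become comparable at

$$t_1=\frac{\lambda_3}{\lambda_3+\lambda_4-\lambda_1}\,T_\epsilon+O(1),\qquad\frac{\lambda_3}{\lambda_3+\lambda_4-\lambda_1}\approx0.72. \tag{22}$$

At that time the two remainders are smaller than the linear term by factors $O(\epsilon^{0.01})$ and $O(\epsilon^{0.14})$. The slowest unstable mode therefore leaves the linear regime while the condensate is still almost uniform.

An early departure of this mode was seen numerically in Ref. [7] for a finite seed; see Ref. [24] for related harmonic cascades. Equation (22) is its weak-seed law. The limit is approached slowly, so for moderate $\epsilon$ the other quadratic terms should be kept.

### C. Divergence of the plain series

Suppose that $Z$ contains a single pair $\pm k$, with extrapolated amplitude $c_k$. Write $\theta=\theta_k$ and $\chi=c_ke^{ikx}/\sin2\theta$. Equation (19) is then solved by the Akhmediev breather [14,15],

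$$1+f+ih=\frac{1+e^{4i\theta}\tau^2|\chi|^2+2e^{2i\theta}\tau\sin\theta\,{\rm Re}\,\chi}{1+\tau^2|\chi|^2-2\tau\sin\theta\,{\rm Re}\,\chi}, \tag{23}$$

with $\chi$ growing as $e^{\lambda_kt}$. Indeed, this exact solution differs from its linear part by $O(e^{2\lambda_kt})$ as $t\to-\infty$, and $2\lambda_k>\lambda'$.

At points where ${\rm Re}\,\chi=0$, Eq. (23) has poles at $\tau=\pm i/|\chi|$. The plain series $\sum_mW_m(Z)$ therefore diverges for $|\chi|>1$, that is, after the density peak. The weighted series converges beyond the peak, so the resummation in Theorems 3 and 4 is needed even in this simplest case.

## VI. Conclusions

We have shown that the quasiparticle amplitudes of an unstable condensate can be predicted, without a GP solution as input. They obey canonical equations for an arbitrary spectrum. A finite system conserving energy and particle number, or an explicit resummed series, reproduces them through the macroscopic stage. The size of either approximation is independent of how weak the seed is.

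The results have limits. They require the absence of collapse, which we have established for $D=1$ and for repulsive condensates in $D=2$. The constants have not been optimized, and they deteriorate as $\lambda\to0$. The proven ratio $q$ approaches one rapidly as $A$ grows, so the finite system is the more practical tool late in the evolution. Bounds that remain uniform at the instability threshold, and an extension to periodically driven condensates, are natural next steps.

## Appendix A: Construction of the basis

*Spectral subspaces.* Since $\mathcal L$ is a bounded perturbation of $\sigma_zH_0$, it has compact resolvent. Its generalized eigenspaces $E_\omega$ are finite-dimensional and lie in every $X^s$. The symmetries of $\mathcal L$ imply that its spectral projections obey

$$P_\omega^\dagger=\sigma_zP_{\omega^*}\sigma_z,\qquad JP_\omega=P_{-\omega^*}J.$$

For $\rho>0$, the projection $P=\sum_{|\omega|\le\rho}P_\omega$ is therefore symmetric for $[\cdot,\cdot]$ and commutes with $J$. Its range $F$ and kernel $Y$ are orthogonal for both $[\cdot,\cdot]$ and $\mathcal E$.

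*Positivity on $Y$.* On $X^1$, the form $\mathcal E$ is the scalar product plus a compact form. Its null space is $\ker\mathcal L\subset E_0$. Thus $\mathcal E$ is nondegenerate on $Y_0=X^1\cap\ker P_0$, and makes it a Pontryagin space. The maximal dimension $n_-$ of a subspace of $Y_0$ on which $\mathcal E\le0$ is finite. The operator $\mathcal L^{-1}$ is compact and $\mathcal E$-symmetric on $Y_0$.

Pontryagin's theorem [19] states that a bounded symmetric operator on such a space has an invariant nonpositive subspace $M$ of dimension $n_-$. Being finite-dimensional, $M$ is spanned by generalized eigenvectors. Choose $\rho$ so that $M\subset F$.

If a nonzero $\Psi\in Y\cap X^1$ had $\mathcal E(\Psi,\Psi)\le0$, then $M\oplus\mathbb C\Psi$ would be nonpositive and of dimension $n_-+1$, which is impossible. So $\mathcal E$ is positive on $Y\cap X^1$. As a compact perturbation of the scalar product, it is then equivalent to it. This proves property 3.

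*Choice of the pairs.* With the scalar product $\mathcal E$, the operator $\mathcal L^{-1}$ is compact, self-adjoint, and injective on $Y\cap X^1$. It has an orthogonal eigenbasis with real eigenvalues. On an eigenspace with $\omega>0$ one has $\mathcal E=\omega[\cdot,\cdot]$, so we can normalize $[R_j,R_k]=\delta_{jk}$. The vectors $S_j=JR_j$ span the negative eigenspaces.

On $F$, the form $\Omega$ is nondegenerate and pairs $E_\omega$ only with $E_{-\omega}$. For each pair $\pm\omega\neq0$, take a Jordan basis $R_j$ of $E_\omega$, with ${\rm Im}\,\omega\ge0$, and the dual basis $S_j$ of $E_{-\omega}$. In $E_0$, take any symplectic basis. This proves properties 1 and 2.

*Norms.* On $Y$ we have $\mathcal E(\Psi,\Psi)=\sum_j\omega_j(|c_j|^2+|d_j|^2)$, which gives Eqs. (5) and (6) for $s=1$. The relation $\|\Psi\|_{s+2}\asymp\|\mathcal L\Psi\|_s+\|\Psi\|_s$ extends them to all positive odd $s$. The form

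$$\Omega(\Xi,\Psi)=\sum_j\left[d_j(\Xi)c_j(\Psi)-c_j(\Xi)d_j(\Psi)\right]$$

identifies $X^{-1}$ with the dual of $X^1$, which gives the case $s=-1$. Interpolating the map $\Psi\mapsto(c_j,d_j)$ and its inverse gives the even values of $s$.

## Appendix B: Properties of the truncations

*Linear evolution.* Let $\Pi$ be admissible, and let $\mathcal L_\Lambda=\Pi\mathcal L$ act on its range. By (T1), $\Pi P=P\Pi=P$. The range of $\Pi$ thus splits into the invariant subspaces $F$ and $Y_\Lambda=Y\cap{\rm ran}\,\Pi$, and $\mathcal L_\Lambda=\mathcal L$ on $F$.

On $Y_\Lambda$, the form $\mathcal E(\Xi,\Xi')=[\Xi,\mathcal L_\Lambda\Xi']$ is positive definite, and $\mathcal L_\Lambda$ is self-adjoint for it. Hence $\mathcal L_\Lambda$ is diagonalizable there, with real spectrum. Its flow conserves $\mathcal E(\mathcal L_\Lambda^l\Xi,\mathcal L_\Lambda^l\Xi)$ for every $l$.

By (T2), $\mathcal L_\Lambda=\sigma_zH_0+\mathcal V-(1-\Pi)\mathcal L\Pi$ differs from $\sigma_zH_0$ by a uniformly bounded operator. Therefore

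$$\|\Xi\|_{2m+1}\asymp\sum_{l=0}^m\|\mathcal L_\Lambda^l\Xi\|_1$$

uniformly in $\Lambda$. It follows that $e^{-i\mathcal L_\Lambda t}\Pi(1-P)$ is bounded uniformly in $t$ and $\Lambda$ on $X^s$ for odd $s\ge1$. By interpolation, the same holds for even $s\ge2$. This is Eq. (7) for the finite system. Finally,

$$\|e^{-i\mathcal L_\Lambda t}\Pi\eta\|_s\le\|PU(t)\eta\|_s+C\|\eta\|_s\le Ca(T)e^{-\gamma(T-t)},$$

so its linear amplitude is at most $Ca(T)$.

*Admissibility of Eq. (10).* The projection $\Pi$ is orthogonal and commutes with $\sigma_z$ and $J$. Since $JF=F$, the lower components of $F$ span $\mathcal F^*$, so the range of $\Pi$ contains $F$. This is (T1).

Let $Q$ and $Q'$ be the orthogonal projections on $\mathcal F$ and $Q_\Lambda\mathcal F$. The space ${\rm ran}\,Q_\Lambda\cap\mathcal F^\perp$ is the orthogonal complement of $Q_\Lambda\mathcal F$ in ${\rm ran}\,Q_\Lambda$. Hence

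$$\pi=Q_\Lambda+Q-Q'.$$

The space $\mathcal F$ is finite-dimensional, and all norms of its elements are finite. So $\|(1-Q_\Lambda)u\|_s$ decays faster than any power of $\Lambda$ for $u\in\mathcal F$. Expressing $Q'$ through the Gram matrix of a projected basis shows that $Q-Q'$ decays equally fast, as an operator from $L^2$ into any of the spaces with norm $\|\cdot\|_s$.

Thus $\pi$ inherits the boundedness and the approximation property of $Q_\Lambda$. Moreover,

$$(1-\pi)H_0\pi=(1-\pi)H_0(Q-Q')-(Q-Q')H_0Q_\Lambda$$

is uniformly bounded, because $H_0Q_\Lambda$ has norm at most $\Lambda$ on $L^2$. Since $\mathcal V$ is bounded, (T2) follows.

## Appendix C: Estimates uniform in the waiting time

Everything in this Appendix uses only Eqs. (4) and (7), and so applies to the finite system too. The basic inequality is

$$\int_{-\infty}^te^{\lambda'(t-t')}e^{-2\gamma(T-t')}\,dt'=\nu^{-1}e^{-2\gamma(T-t)}. \tag{C1}$$

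*An integral inequality.* Suppose that a continuous $y\ge0$ satisfies, on an initial subinterval of $[0,T]$,

$$y(t)\le\beta e^{-\gamma(T-t)}+C_0\int_0^te^{\lambda'(t-t')}\min\{1,Ae^{-\gamma(T-t')}\}\,y(t')\,dt', \tag{C2}$$

with $C_0\ge\nu$. We claim that, on the same interval,

$$y(t)\le CA^K\beta e^{-\gamma(T-t)}. \tag{C3}$$

Let $t_0=T-\gamma^{-1}\ln(2C_0A/\nu)$, and let $\bar y$ be the supremum of $e^{\gamma(T-t)}y(t)$ over $t\le t_0$. By Eq. (C1), the integral term in Eq. (C2) is at most $\frac12\bar y\,e^{-\gamma(T-t)}$ for $t\le t_0$. Hence $\bar y\le2\beta$.

For $t\ge t_2=\max(t_0,0)$, we split the integral at $t_2$ and use $\lambda'>\gamma$:

$$y(t)\le2\beta e^{-\gamma(T-t_2)}e^{\lambda'(t-t_2)}+C_0\int_{t_2}^te^{\lambda'(t-t')}y(t')\,dt'.$$

Grönwall's inequality gives $y(t)\le2\beta e^{-\gamma(T-t_2)}e^{(\lambda'+C_0)(t-t_2)}$. Since $t-t_2\le\gamma^{-1}\ln(2C_0A/\nu)$, Eq. (C3) follows.

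*Proof of Lemma 1.* Consider the map

$$\Psi\mapsto U\eta-i\int_0^tU(t-t')\mathcal N(\Psi)\,dt'.$$

By Eqs. (4), (7), and (C1), on the ball $|\Psi|_T\le2r\le1$ its nonlinear part has norm at most $C|\Psi|_T^2$ and Lipschitz constant at most $Cr$. For small $r$, independent of $T$, the map is a contraction. Its iterates are polynomials in $\eta$, so the fixed point is holomorphic. This proves (i). The argument is unchanged if the lower limit is $-\infty$.

For (ii), let $\Theta=\gamma^{-1}\ln(A/r)$. If $T>\Theta$, part (i) applies on $[0,T-\Theta]$ and gives $\|\Psi(t)\|\le2Ae^{-\gamma(T-t)}$ there. For $t\ge T-\Theta$,

$$\|\Psi(t)\|\le B\le(BA/r)\,e^{-\gamma(T-t)}.$$

Thus $|\Psi|_T\le CA$. By the first inequality in Eq. (4), the function $y=\|\Psi\|_s$ then satisfies Eq. (C2) with $\beta=A$. Equation (C3) gives $|\Psi|_{T,s}\le CA^K$.

*Proof of Lemma 2.* Let $y=\|\Psi-\Xi\|$. The inequality $y(t)\le e^{-\gamma(T-t)}$ holds strictly at $t=0$. As long as it persists,

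$$\|\Psi\|+\|\Xi\|\le C\min\{1,Ae^{-\gamma(T-t)}\}.$$

Subtracting the two integral equations and using Eq. (4) gives Eq. (C2) with $\beta=|\Delta|_T$. By Eq. (C3),

$$y(t)\le CA^K|\Delta|_T\,e^{-\gamma(T-t)}\le\tfrac12e^{-\gamma(T-t)}.$$

By continuity, the solution extends to $[0,T]$ and obeys this bound throughout.
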